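# A proof of the Özkahya–Young conjecture on anti-Ramsey numbers of hypergraph matchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_s$ be the $k$-uniform matching with $s$ edges. We prove that
$$\operatorname{ar}(n,k,M_s)=\operatorname{ex}(n,k,M_{s-1})+2$$
for all $k,s\ge 2$ and all $n>ks$, as conjectured by Özkahya and Young in 2013. No parameter is assumed to be large, and the condition $n>ks$ cannot be weakened to $n\ge ks$. The proof is self-contained. In particular, it does not need the value of $\operatorname{ex}(n,k,M_{s-1})$, which is the subject of the Erdős Matching Conjecture.

## 1. Introduction

An *edge* is a $k$-subset of $[n]=\{1,\dots,n\}$. An *$s$-matching* is a set of $s$ pairwise disjoint edges. The Turán number $\operatorname{ex}(n,k,M_s)$ is the largest size of a family of edges with no $s$-matching.

Given a colouring of $\binom{[n]}k$, a matching is *rainbow* if its edges have distinct colours. The anti-Ramsey number $\operatorname{ar}(n,k,M_s)$ is the least $r$ such that every colouring with exactly $r$ colours has a rainbow $s$-matching. Merging colours creates no new rainbow matching. So $\operatorname{ar}(n,k,M_s)-1$ is the largest number of colours in a colouring with no rainbow $s$-matching.

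Anti-Ramsey numbers were introduced by Erdős, Simonovits and Sós [5]. Özkahya and Young [15] conjectured that
$$\operatorname{ar}(n,k,M_s)=\operatorname{ex}(n,k,M_{s-1})+2\qquad\text{whenever } n>ks. \tag{1}$$

### Previous results

- For graphs ($k=2$), Schiermeyer [16] proved (1) for $n\ge 3s+3$. Chen, Li and Tu [1] and Fujita, Kaneko, Schiermeyer and Suzuki [9] proved it for all $n>2s$.
- Özkahya and Young [15] proved the lower bound in (1). They also proved the upper bound $\operatorname{ex}(n,k,M_{s-1})+s$ for $n\ge ks+(k-1)(s-1)$.
- Frankl and Kupavskii [8] proved (1) for $k,s\ge3$ and $n\ge ks+(k-1)(s-1)$.
- Guo, Lu and Peng [11] proved (1) for $k=3$ and sufficiently large $n$. They also disproved a separate formula that [15] had proposed for the perfect matching case $n=ks$.

For general $k$, this left open the range $ks<n<ks+(k-1)(s-1)$.

### The new result

**Theorem 1.** *For all integers $k\ge2$, $s\ge2$ and $n\ge ks+1$,*
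$$\operatorname{ar}(n,k,M_s)=\operatorname{ex}(n,k,M_{s-1})+2.$$

The formula does not extend to $n=ks$. There the difference $\operatorname{ar}(n,k,M_s)-\operatorname{ex}(n,k,M_{s-1})$ equals $3$ for $k=2$ and $s\ge7$ [1], and it equals $5$ for $k=3$ and large $s$ [11].

The Erdős Matching Conjecture [3] asserts that, for $n\ge k(s-1)$,
$$\operatorname{ex}(n,k,M_{s-1})=\max\left\{\binom{k(s-1)-1}{k},\ \binom nk-\binom{n-s+2}{k}\right\}.\tag{2}$$
It is open in general. Theorem 1 turns every known case of (2) with $n>ks$ into an explicit anti-Ramsey number. In the next statement, each citation is to a proof of (2) in the stated range.

**Corollary 2.** *Let $k,s\ge3$ and $n>ks$. Then*
$$\operatorname{ar}(n,k,M_s)=2+\max\left\{\binom{k(s-1)-1}{k},\ \binom nk-\binom{n-s+2}{k}\right\}$$
*in each of the following cases:*

1. *$s=3$ (Erdős, Ko and Rado [4]);*
2. *$k=3$ (Frankl [7]);*
3. *$n\ge(2k-1)(s-2)+k$ (Frankl [6]);*
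4. *$k=4$ and $s\ge 6006$ (preprint of Hou, Hu and Liu [12]);*
5. *$k$ is arbitrary and $s\ge s_0(k)$ (preprint of Chi, Sun and Wang [2]).*

None of these results is used to prove Theorem 1.

### Method

Our first step resembles the extension technique that Gu, Li and Shi [10] use for hypergraph paths and cycles. If there is no rainbow copy of $H$, then an edge that completes a rainbow copy of $H$ minus an edge must repeat one of its colours. They apply this to several rainbow subhypergraphs at once, and so reduce the colouring problem to a Turán problem. For two colour-disjoint matchings, this comparison already appears in [15].

When $n=ks+1$, two $(s-1)$-matchings that are extended by the same edge cover almost the same vertices. We therefore compare a whole family of such matchings, and obtain a parity statement (Lemma 5). We then reach the Turán problem by linear algebra in characteristic 2, in place of the stability theorems used in [10].

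Several standard ideas enter the proof.

- The count in Lemma 5 is the usual one from the proof of Sperner's lemma.
- The argument in Section 3.3 was suggested by Lovász's theorem on generic hyperplane sections of flats [14].
- Section 4 adapts the shifting method of [4].
- Degenerating subspaces of an exterior algebra and passing to leading monomials are familiar from algebraic shifting [13] and from [17, 18].

We prove everything that we use.

## 2. Set-up and reduction to two propositions

Fix $k,s,n$ as in Theorem 1, and put
$$t=s-1,\qquad \mathcal K=\binom{[n]}k .$$
Thus $n\ge kt+k+1$. For $v\notin A$, we write $A+v$ for $A\cup\{v\}$.

Let $\mathbb F$ be the field of rational functions over $\mathbb F_2$ in independent variables $\lambda_A$, one for each $A\in\binom{[n]}{k-1}$. All spans and dimensions are over $\mathbb F$. We work in the commutative algebra
$$E=\mathbb F[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2).$$
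It has the basis $x_S=\prod_{v\in S}x_v$, for $S\subseteq[n]$. The product $x_Sx_T$ equals $x_{S\cup T}$ if $S$ and $T$ are disjoint, and is $0$ otherwise. Since the characteristic is 2, every element with zero constant term has square zero.

Let $E_k$ be the span of $\{x_e:e\in\mathcal K\}$. For $u=\sum_e u(e)x_e\in E_k$ and $P\subseteq\mathcal K$, put
$$u|_P=\sum_{e\in P}u(e)x_e .$$
Let $\ell=x_1+\dots+x_n$. For each $(k-1)$-set $A$, put
$$z_A=\ell x_A=\sum_{v\notin A}x_{A+v}.$$
Let $Z$ be the span of all the $z_A$. Since $\ell^2=0$, we have $\ell Z=0$.

For a partition $\mathcal P$ of $\mathcal K$ into nonempty parts, let $|\mathcal P|$ be its number of parts, and put
$$W(\mathcal P)=\operatorname{span}\left\{z_A|_P:\ A\in\tbinom{[n]}{k-1},\ P\in\mathcal P\right\}.$$
Note that $Z\subseteq W(\mathcal P)$.

**Definition.** A subspace $U\subseteq E_k$ is *null* if
$$\ell\,u_1u_2\cdots u_t=0\qquad\text{for all }u_1,\dots,u_t\in U.$$
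A pair $(\mathcal P,U)$ is *admissible* if $U$ is null and $W(\mathcal P)\subseteq U$. Its *value* is
$$\operatorname{val}(\mathcal P,U)=|\mathcal P|+\dim U-\dim W(\mathcal P).$$

By multilinearity, it suffices to check the null condition when $u_1,\dots,u_t$ belong to a spanning set of $U$.

**Proposition 3.** *If some colouring of $\mathcal K$ with exactly $r$ colours has no rainbow $(t+1)$-matching, then there is an admissible pair of value at least $r$.*

**Proposition 4.** *Every admissible pair has value at most $\operatorname{ex}(n,k,M_t)+1$.*

*Proof of Theorem 1.* By the two propositions, a colouring with no rainbow $s$-matching has at most $\operatorname{ex}(n,k,M_t)+1$ colours.

Conversely, let $\mathcal F\subseteq\mathcal K$ be a largest family with no $t$-matching. Since $n\ge kt$, we have $\mathcal F\ne\mathcal K$. Give the edges of $\mathcal F$ distinct colours, and give all other edges one further colour. A rainbow $(t+1)$-matching would contain at least $t$ edges of $\mathcal F$, so there is none. This colouring has $\operatorname{ex}(n,k,M_t)+1$ colours. ∎

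## 3. From a colouring to an admissible pair

Throughout this section, $c$ is a colouring of $\mathcal K$ with exactly $r$ colours and no rainbow $(t+1)$-matching.

### 3.1. The extension argument

**Lemma 5.** *Let $A_1,\dots,A_t,Y$ be pairwise disjoint subsets of $[n]$, with $|A_p|=k-1$ for all $p$ and $|Y|=t+1$. For an injection $f:[t]\to Y$, let*
$$N_f=\{A_p+f(p):p\in[t]\}.$$
*Then for every set $T$ of $t$ colours, the number of injections $f$ with $c(N_f)=T$ is even.*

*Proof.* The set $A_1\cup\dots\cup A_t\cup Y$ has $kt+1\le n-k$ elements. Fix an edge $e$ disjoint from it, and put $\alpha=c(e)$. The edge $e$ extends every $N_f$ to a $(t+1)$-matching. Therefore
$$\text{every rainbow }N_f\text{ contains an edge of colour }\alpha. \tag{3}$$
If $\alpha\notin T$, the number in question is zero by (3). So assume $\alpha\in T$.

A *door* is an injection $g:I\to Y$, where $I\subseteq[t]$ and $|I|=t-1$, such that the edges $A_p+g(p)$ with $p\in I$ have colour set exactly $T\setminus\{\alpha\}$. We count the pairs $(g,f)$ in which $g$ is a door and $f:[t]\to Y$ is an injection extending $g$.

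A door leaves one index and two elements of $Y$ unused, so it has exactly two extensions. Hence the number of pairs is even.

Now suppose that $f$ extends a door, and let $\beta$ be the colour of the remaining edge of $N_f$. By (3), we have $\beta\in T$.

- If $\beta\ne\alpha$, then $\beta$ occurs exactly twice in $N_f$, and $f$ extends exactly two doors.
- If $\beta=\alpha$, then $c(N_f)=T$, and $f$ extends exactly one door.

Every $f$ with $c(N_f)=T$ extends a door. So the number of such $f$ has the same parity as the number of pairs. ∎

This is the only place where we need the full hypothesis $n\ge ks+1$.

### 3.2. A null subspace

Put
$$\omega=\sum_{A}\lambda_Az_A,\qquad U=Z+\operatorname{span}\{\omega|_C:\ C\text{ a colour class of }c\}.$$

**Lemma 6.** *The subspace $U$ is null.*

*Proof.* A product $\ell u_1\cdots u_t$ vanishes if some $u_p$ lies in $Z$, or if two of the $u_p$ are equal. It remains to consider $u_p=\omega|_{C_p}$, where $C_1,\dots,C_t$ are distinct colour classes. Let $T$ be the set of their colours. Expanding the product gives
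$$\ell\prod_{p=1}^t\omega|_{C_p}=\sum \lambda_{B_1}\cdots\lambda_{B_t}\;x_{B_1}\cdots x_{B_t}\;x_{y_0}x_{y_1}\cdots x_{y_t}. \tag{4}$$
The sum runs over all tuples $(B_1,\dots,B_t,y_0,\dots,y_t)$ such that:

- $B_1,\dots,B_t$ are pairwise disjoint $(k-1)$-sets;
- $y_0,\dots,y_t$ are distinct vertices outside $B_1\cup\dots\cup B_t$;
- $B_p+y_p\in C_p$ for all $p\in[t]$.

Group the tuples according to the unordered family $\{B_1,\dots,B_t\}$ and the set $Y=\{y_0,\dots,y_t\}$. All tuples in one group contribute the same term to (4).

Fix a group, and list its family as $A_1,\dots,A_t$. Each tuple in the group gives an injection $f:[t]\to Y$ with $c(N_f)=T$, by setting $f(q)=y_p$ when $A_q=B_p$. Each such $f$ comes from exactly one tuple, because the colours determine the order of the edges and $y_0$ must be the unused element of $Y$.

By Lemma 5, every group has even size. Hence (4) is zero. ∎

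### 3.3. Proof of Proposition 3

Let $\Lambda$ be the $\mathbb F$-algebra of functions $\varphi:\mathcal K\to\mathbb F$ that are constant on each colour class, with pointwise operations. Then $\dim\Lambda=r$. This algebra acts linearly on $E_k$ by
$$\varphi* u=\sum_{e\in\mathcal K}\varphi(e)u(e)x_e .$$
In this notation, $U=Z+\Lambda*\omega$. Put
$$\Gamma=\{\varphi\in\Lambda:\ \varphi*U\subseteq U\}.$$
This is a subalgebra of $\Lambda$ containing the constant functions.

Let $\mathcal P$ be the partition of $\mathcal K$ in which two edges lie in the same part exactly when every $\varphi\in\Gamma$ takes the same value on them. For distinct parts $P$ and $P'$, some function in $\Gamma$ separates them. Subtracting a constant and rescaling, we may assume that it is $1$ on $P$ and $0$ on $P'$. Multiplying these functions over all $P'\ne P$ shows that the indicator function $\mathbf 1_P$ lies in $\Gamma$. Hence
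$$\dim\Gamma=|\mathcal P|.$$
Moreover, $z_A|_P=\mathbf 1_P*z_A\in U$ for all $A$ and all $P\in\mathcal P$. So $W(\mathcal P)\subseteq U$, and $(\mathcal P,U)$ is admissible by Lemma 6.

**Claim.** *If $\varphi\in\Lambda$ and $\varphi*\omega\in W(\mathcal P)$, then $\varphi\in\Gamma$.*

Let $\partial_A$ be the formal partial derivative $\partial/\partial\lambda_A$ on $\mathbb F$. Apply it to elements of $E_k$ coefficient by coefficient, and to functions in $\Lambda$ value by value. Then $\partial_A\varphi\in\Lambda$ and $\partial_A\omega=z_A$.

The space $W(\mathcal P)$ is spanned by vectors $w_q$ whose coefficients are all $0$ or $1$. For scalars $a_q\in\mathbb F$ we have
$$\partial_A\Big(\sum_q a_qw_q\Big)=\sum_q(\partial_Aa_q)w_q,$$
so $W(\mathcal P)$ is closed under $\partial_A$. The product rule now gives
$$(\partial_A\varphi)*\omega+\varphi*z_A=\partial_A(\varphi*\omega)\in W(\mathcal P)\subseteq U .$$
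The first summand lies in $\Lambda*\omega\subseteq U$. Hence $\varphi*z_A\in U$ for every $A$, that is, $\varphi*Z\subseteq U$. Also $\varphi*(\Lambda*\omega)\subseteq\Lambda*\omega$. Thus $\varphi*U\subseteq U$, which proves the claim.

By the claim, the kernel of the linear map
$$\Lambda\to U/W(\mathcal P),\qquad \varphi\mapsto\varphi*\omega+W(\mathcal P),$$
is contained in $\Gamma$. Therefore
$$r=\dim\Lambda\le\dim\Gamma+\dim U-\dim W(\mathcal P)=\operatorname{val}(\mathcal P,U).\qquad∎$$

## 4. Shifting admissible pairs

Fix vertices $i<j$. We define one operation on subspaces and one on partitions. Applied together, they preserve admissibility and do not decrease the value.

### 4.1. Subspaces

Let $E^0$ be the unital subalgebra of $E$ generated by $x_i+x_j$ and by all $x_v$ with $v\notin\{i,j\}$. Let $E^1=x_iE$. As $S$ runs over the subsets of $[n]\setminus\{i,j\}$:

- the elements $x_S$ and $x_S(x_i+x_j)$ form a basis of $E^0$;
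- the elements $x_Sx_i$ and $x_Sx_ix_j$ form a basis of $E^1$.

Hence
$$E=E^0\oplus E^1,\qquad \ell\in E^0,\qquad E^0E^1\subseteq E^1,\qquad E^1E^1=0 .$$
Let $\pi:E\to E^1$ be the projection with kernel $E^0$. It maps $E_k$ into $E_k$, and $\pi(au)=a\,\pi(u)$ for all $a\in E^0$ and $u\in E$.

For a subspace $X\subseteq E_k$, define
$$\sigma(X)=(X\cap E^0)\oplus\pi(X)\subseteq E_k .$$

**Lemma 7.** *The operation $\sigma$ has the following properties.*

1. *$\dim\sigma(X)=\dim X$.*
2. *If $X\subseteq X'$, then $\sigma(X)\subseteq\sigma(X')$.*
3. *Every element of $X$ that lies in $E^0$ or in $E^1$ belongs to $\sigma(X)$.*
4. *If $X$ is null, then $\sigma(X)$ is null.*

*Proof.* Part 1 is the rank–nullity theorem for the restriction of $\pi$ to $X$. Parts 2 and 3 are immediate.

For part 4, consider $\ell u_1\cdots u_t$, where each $u_p$ is chosen from $X\cap E^0$ or from $\pi(X)$. If no factor is chosen from $\pi(X)$, the product is zero because $X$ is null. If at least two are, it is zero because $E^1E^1=0$. If exactly one is, say $u_1=\pi(u)$ with $u\in X$, then
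$$\ell\,\pi(u)\,u_2\cdots u_t=\pi(\ell\,u\,u_2\cdots u_t)=0.\qquad∎$$

### 4.2. Partitions

Let $\mathcal P$ be a partition of $\mathcal K$. Let $\mathcal D$ be the family of $(k-1)$-sets $A\subseteq[n]\setminus\{i,j\}$ for which $A+i$ and $A+j$ lie in different parts of $\mathcal P$. We form a new partition in two steps.

**Merge.** For each $A\in\mathcal D$, merge the parts containing $A+i$ and $A+j$, unless they have already been merged. Call the resulting partition $\mathcal R$. Then $|\mathcal R|\ge|\mathcal P|-|\mathcal D|$. Every part of $\mathcal R$ is invariant under the transposition of $i$ and $j$.

**Split.** For each $A\in\mathcal D$, remove $A+i$ from its part and make it a singleton part. Call the resulting partition $\mathcal P'$.

No part of $\mathcal R$ becomes empty, because a part that loses $A+i$ keeps $A+j$. Hence
$$|\mathcal P'|=|\mathcal R|+|\mathcal D|\ge|\mathcal P|. \tag{5}$$

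**Lemma 8.** *$W(\mathcal P')\subseteq\sigma(W(\mathcal P))$.*

*Proof.* Write $W=W(\mathcal P)$. By the definition of the split step,
$$W(\mathcal P')\subseteq W(\mathcal R)+\operatorname{span}\{x_{A+i}:A\in\mathcal D\}.$$
We show that both summands lie in $\sigma(W)$.

Let $A\in\mathcal D$, and let $P\in\mathcal P$ be the part containing $A+i$. Then $A+j\notin P$. So $z_A|_P$ is the sum of $x_{A+i}$ and some monomials involving neither $x_i$ nor $x_j$. Hence
$$x_{A+i}=\pi(z_A|_P)\in\sigma(W).$$

Next let $R\in\mathcal R$. Since $R$ is a union of parts of $\mathcal P$, we have $z_A|_R\in W$ for every $(k-1)$-set $A$. There are three cases, and in each we use Lemma 7(3).

- Suppose $i\in A$. Then $z_A|_R\in E^1$, so $z_A|_R\in\sigma(W)$.

- Suppose $i,j\notin A$. Then $R$ contains both or neither of $A+i$ and $A+j$. Thus $z_A|_R\in E^0$, so $z_A|_R\in\sigma(W)$.

- Suppose $A=B+j$ with $i,j\notin B$. The monomial $x_{B+i+j}$ occurs in both or neither of $z_{B+i}|_R$ and $z_{B+j}|_R$, so it does not occur in their sum. By the invariance of $R$,
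$$z_{B+i}|_R+z_{B+j}|_R=\sum_{\substack{v\notin B\cup\{i,j\}\\ B+i+v\in R}}x_{B+v}(x_i+x_j)\in W\cap E^0 .$$
So this sum lies in $\sigma(W)$. By the first case, $z_{B+i}|_R$ also lies in $\sigma(W)$. Hence so does $z_{B+j}|_R$.

Thus $W(\mathcal R)\subseteq\sigma(W)$. ∎

**Lemma 9.** *If $(\mathcal P,U)$ is admissible, then $(\mathcal P',\sigma(U))$ is admissible, and*
$$\operatorname{val}(\mathcal P',\sigma(U))\ge\operatorname{val}(\mathcal P,U).$$

*Proof.* By Lemmas 7 and 8, the space $\sigma(U)$ is null and
$$W(\mathcal P')\subseteq\sigma(W(\mathcal P))\subseteq\sigma(U).$$
By Lemma 7(1), we have $\dim\sigma(U)=\dim U$ and $\dim W(\mathcal P')\le\dim W(\mathcal P)$. Now use (5). ∎

### 4.3. Termination

Let $G(\mathcal P)$ be the set of edges that form singleton parts of $\mathcal P$. Call $\mathcal P$ *shifted* if, for all $i<j$ and all $(k-1)$-sets $A\subseteq[n]\setminus\{i,j\}$,
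$$A+i\in G(\mathcal P)\quad\text{or}\quad A+i\text{ and }A+j\text{ lie in the same part of }\mathcal P. \tag{6}$$

**Lemma 10.** *For every admissible pair, there is an admissible pair of at least the same value whose partition is shifted.*

*Proof.* Give each edge $e$ the positive weight $w(e)=\sum_{v\in e}(n+1-v)$. Put
$$w(\mathcal P)=\sum_{e\in G(\mathcal P)}w(e).$$
Suppose that (6) fails for some $i<j$ and some set $A_0$. Form $\mathcal P'$ using this $i$ and $j$. We show that $w(\mathcal P')>w(\mathcal P)$ by comparing the contributions of each orbit of the transposition of $i$ and $j$ on $\mathcal K$.

An edge of $G(\mathcal P)$ containing both or neither of $i,j$ takes part in no merge. So it belongs to $G(\mathcal P')$.

Every other orbit has the form $\{A+i,A+j\}$, and $w(A+i)>w(A+j)$.

- If both edges lie in $G(\mathcal P)$, then $\{A+i,A+j\}$ is a part of $\mathcal R$. After the split step, both lie in $G(\mathcal P')$.
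- If exactly one lies in $G(\mathcal P)$, then $A\in\mathcal D$. So the heavier edge $A+i$ lies in $G(\mathcal P')$.
- If neither lies in $G(\mathcal P)$, the orbit contributes nothing to $w(\mathcal P)$.

Thus no contribution decreases. Since (6) fails for $A_0$, we have $A_0\in\mathcal D$ and $A_0+i\notin G(\mathcal P)$. So the contribution of $\{A_0+i,A_0+j\}$ rises from at most $w(A_0+j)$ to at least $w(A_0+i)$.

There are finitely many partitions of $\mathcal K$. Repeated application of Lemma 9 therefore ends with a shifted partition. ∎

## 5. Proof of Proposition 4

Let $(\mathcal P,U)$ be admissible. By Lemma 10, we may assume that $\mathcal P$ is shifted. Write
$$G=G(\mathcal P),\qquad G_0=\{e\in G:n\notin e\},\qquad W=W(\mathcal P).$$
We will construct a family with no $t$-matching and at least $\operatorname{val}(\mathcal P,U)-1$ edges.

**Step 1: the shape of $\mathcal P$.** Let $e\notin G$. By (6), replacing a vertex of $e$ by a larger vertex outside $e$ gives another edge in the same part. This edge is again outside $G$. Repeating such replacements leads to $\{n-k+1,\dots,n\}$. Hence all edges outside $G$ lie in one part, and
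$$|\mathcal P|\le|G|+1. \tag{7}$$
Taking $j=n$ in (6) also gives
$$A+n\in G\quad\Longrightarrow\quad A+i\in G_0\ \text{ for every }i\in[n-1]\setminus A. \tag{8}$$

**Step 2: removing the variable $x_n$.** Let $E'$ be the unital subalgebra of $E$ generated by $x_1,\dots,x_{n-1}$. For $u\in E'$, the terms of $\ell u$ that involve $x_n$ add up to $x_nu$. Therefore
$$u\in E'\ \text{ and }\ \ell u=0\quad\Longrightarrow\quad u=0. \tag{9}$$
In particular, $Z\cap E'=0$. Also $x_{A+n}+z_A\in E'$ for every $(k-1)$-set $A\subseteq[n-1]$. It follows that $E_k=Z\oplus(E_k\cap E')$.

Put $U_0=U\cap E'$ and $W_0=W\cap E'$. Since $Z\subseteq W\subseteq U$, we get
$$U=Z\oplus U_0,\qquad W=Z\oplus W_0 .$$
If $e\in G_0$ and $A$ is a $(k-1)$-subset of $e$, then $x_e=z_A|_{\{e\}}\in W_0$. So $\dim W_0\ge|G_0|$, and
$$\dim U-\dim W\le\dim U_0-|G_0|. \tag{10}$$
Since $U$ is null and $E'$ is a subalgebra, (9) gives
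$$u_1u_2\cdots u_t=0\qquad\text{for all }u_1,\dots,u_t\in U_0. \tag{11}$$

**Step 3: leading edges.** For $S\subseteq[n]$, put $\mu(S)=\sum_{v\in S}2^v$. The function $\mu$ is injective, and it is additive on disjoint unions. The *leading edge* of a nonzero $u\in E_k$ is the edge $e$ with $u(e)\neq0$ for which $\mu(e)$ is largest.

Let $H\subseteq\binom{[n-1]}k$ be the set of leading edges of the nonzero elements of $U_0$. By Gaussian elimination, $|H|=\dim U_0$. Also $G_0\subseteq H$, because $x_e\in U_0$ for each $e\in G_0$.

We claim that $H$ has no $t$-matching. Suppose that $u_1,\dots,u_t\in U_0$ have pairwise disjoint leading edges $e_1,\dots,e_t$. Take any other tuple $(f_1,\dots,f_t)$ of pairwise disjoint edges with $u_p(f_p)\ne0$ for all $p$. Then
$$\mu(f_1\cup\dots\cup f_t)<\mu(e_1\cup\dots\cup e_t).$$
So the coefficient of $x_{e_1\cup\dots\cup e_t}$ in $u_1\cdots u_t$ is $\prod_p u_p(e_p)\ne0$. This contradicts (11).

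**Step 4: the final family.** Let $\mathcal F=H\cup G$. This is the disjoint union of $H$ and $G\setminus G_0$, so
$$|\mathcal F|=\dim U_0+|G|-|G_0| .$$

Suppose that $\mathcal F$ has a $t$-matching. By Step 3, this matching is not contained in $H$. So it contains an edge $A+n\in G$, and its other edges lie in $H$. Since $n>kt$, some vertex $i<n$ is not covered by the matching. By (8), we have $A+i\in G_0\subseteq H$. Replacing $A+n$ by $A+i$ gives a $t$-matching in $H$, a contradiction.

Hence $|\mathcal F|\le\operatorname{ex}(n,k,M_t)$. By (7) and (10),
$$\operatorname{val}(\mathcal P,U)\le|G|+1+\dim U_0-|G_0|=|\mathcal F|+1\le\operatorname{ex}(n,k,M_t)+1 .$$
This proves Proposition 4 and completes the proof of Theorem 1. ∎
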